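\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cI{{\mathcal I}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cHom{{\mathcal H}om}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\ov{\overline}
\newcommand\sm{\setminus}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sing}{sing}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of O'Grady's theorem on $4$-folds\\
numerically equivalent to $(K3)^{[2]}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

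\begin{abstract}
O'Grady proved that a numerical $(K3)^{[2]}$ can be deformed either to a double cover of a sextic in $\PP^5$ or to a $4$-fold birational to a hypersurface of degree between $6$ and $12$. We give a short proof of the full statement. It requires no classification of varieties of small degree, no analysis of the singularities of cubic $4$-folds, and no Lagrangian fibrations.
\end{abstract}

\section{Introduction}

By a theorem of Kodaira~\cite{kod}, $K3$ surfaces form a single deformation class. O'Grady~\cite{og} began the study of the corresponding question in dimension $4$. A compact K\"ahler manifold is \emph{irreducible symplectic} if it is simply connected and its holomorphic $2$-forms are the multiples of one symplectic form. Such a $4$-fold $M$ is a \emph{numerical $(K3)^{[2]}$} if, for a $K3$ surface $S$, some isomorphism of groups $H^2(M;\ZZ)\cong H^2(S^{[2]};\ZZ)$ preserves the quartic form $\alpha\mapsto\int\alpha^4$. We will give a new proof of the main result of~\cite{og}.

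\begin{thm}[O'Grady]\label{main}
Every numerical $(K3)^{[2]}$ is deformation equivalent to an irreducible symplectic $4$-fold $X$ for which one of the following holds.
\begin{itemize}
\item[(1)] There is an anti-symplectic involution $\phi$ of $X$ whose quotient is a sextic hypersurface $Y\subset\PP^5$. The fixed locus $F$ of $\phi$ is a smooth irreducible Lagrangian surface. If $H$ is the pull-back of $\cO_Y(1)$ to $X$, then
\[
c_2(F)=192,\qquad \cO_F(2K_F)\cong\cO_F(6H),\qquad c_1(F)^2=360.
\]
\item[(2)] There is a rational map $X\dashrightarrow\PP^5$, birational onto its image $Y$, and $6\le\deg Y\le12$.
\end{itemize}
\end{thm}

The strategy is that of~\cite{og}. One deforms to a very general $X$ with an ample divisor $H$ of Beauville square $2$. On $X$ every curve has even degree, and two distinct members of $|H|$ meet in an integral surface. The main task is to show that the map $f\colon X\dashrightarrow Y\subset\PP^5$ defined by $|H|$ is generically finite of degree at most $2$. In~\cite{og} this takes most of the paper. It involves the classification of surfaces and $3$-folds of low degree, planes on non-normal quartics, and the singularities and mixed Hodge structure of cubic $4$-folds without planes. We replace all of that by four observations.
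\begin{itemize}
\item[(a)] No quadric contains $Y$, and consequently no quadric of a $3$-space $L\subset\PP^5$ contains the image of $f^{-1}(L)$. Taking $L$ tangent to $Y$ excludes $\dim Y=3$, in all degrees at once.
\item[(b)] If $Y$ contains no plane, a non-empty base locus uses up at least $4$ of the intersection number $H^4=12$. This excludes $\deg f=3$ onto a cubic.
\item[(c)] A triple cover of a quartic contains a curve of degree $3$, lying over a line.
\item[(d)] A quadruple cover of a cubic without planes would give the one-dimensional space $H^2(\cO_X)$ an invertible endomorphism which is skew for a non-zero bilinear form.
\end{itemize}
The choice of $X$ is also easier. Wu's formula shows that $c_1(H)^2$ is never divisible by $2$ modulo torsion, a point left open in~\cite{og}, and we do not need to describe the Hodge substructures of $H^4(X)$.

Besides the strategy, we take from~\cite{og} the computation of $c_2(X)$, the degree count~\eqref{count}, the use of chords of the singular locus of a cubic, and essentially the whole treatment of the case $\deg f\le2$. All of these are proved below. A multiplicity estimate at isolated base points like the one in~(b) appears in~\cite{kap1}, where it is credited to O'Grady. The self-duality of $f_*\cO_X$, on which~(d) rests, was used by Kapustka~\cite{kap2} for birational $f$, and splittings by the trace are familiar from the theory of Gorenstein covers~\cite{ce}.

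Stronger results are now known, with longer proofs. Debarre, Huybrechts, Macr\`i and Voisin~\cite{dhmv} showed that a numerical $(K3)^{[2]}$ is a deformation of $(K3)^{[2]}$; by~\cite{epw} one can therefore always achieve Item~(1). Their proof relies on Voisin's extension~\cite{voi} of O'Grady's case analysis to Picard number $2$. Fu, Wang and Zheng~\cite{fwz} reach the same conclusion assuming only $b_2=23$, by combining~\cite{dhmv} with the SYZ theorem~\cite{em}. We neither use nor reprove these results. The facts on symplectic manifolds that we quote are the general ones listed in Section~\ref{prel}.

\medskip\noindent
{\bf Notation:} We work over $\CC$. The degree of a cycle on $X$ is taken with respect to $H$, and $\sigma$ denotes a symplectic form. A $3$-space is a $3$-dimensional linear subspace of $\PP^5$.

\section{Preliminaries}\label{prel}

Throughout this section $M$ is a numerical $(K3)^{[2]}$.

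\subsection{Beauville's form and periods}

The group $H^2(M;\ZZ)$ carries Beauville's form $(\,,)$, which is integral, primitive and of signature $(3,b_2-3)$, and $\int\alpha^4$ is a positive constant times $(\alpha,\alpha)^2$. One has $(\sigma,\sigma)=0$, $(\sigma,\ov\sigma)>0$ and $H^{1,1}=\{\sigma,\ov\sigma\}^\perp$; see~\cite{beau,fuj}. For $S^{[2]}$ the constant is $3$ and the lattice is
\[
\Lambda=U^{\oplus3}\oplus(-E_8)^{\oplus2}\oplus(-2),
\]
with $U$ the hyperbolic plane. An isomorphism preserving the quartic forms preserves Beauville's forms up to a rational factor, and the factor is $1$ by primitivity and signature. Thus $H^2(M;\ZZ)\cong\Lambda$ and
\begin{equation}\label{fujiki}
\int_M\alpha\beta\gamma\delta=(\alpha,\beta)(\gamma,\delta)+(\alpha,\gamma)(\beta,\delta)+(\alpha,\delta)(\beta,\gamma).
\end{equation}
The space $H^p(\cO_M)$ is zero for odd $p$, and is spanned by $\ov\sigma^{\,p/2}$ for $p=0,2,4$~\cite{beau}.

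We will use two theorems of Huybrechts~\cite{huy}. First, every $\sigma\in\Lambda\otimes\CC$ with $(\sigma,\sigma)=0$ and $(\sigma,\ov\sigma)>0$ spans $H^{2,0}(X)$ for some deformation $X$ of $M$ and some isometry $H^2(X;\ZZ)\cong\Lambda$. Secondly, $X$ is projective if it has an integral $(1,1)$-class of positive square.

\subsection{Cohomology in degree $4$}

Since $b_2(M)=23$, results of Guan and Verbitsky~\cite{guan,ver} give $b_3(M)=0$ and $H^4(M;\QQ)=\Sym^2H^2(M;\QQ)$. In particular $c_4(M)=324$, and a class $\xi\in H^4(M;\QQ)$ is determined by the bilinear form $\int\xi\alpha\beta$ on $H^2$. Let $q^\vee\in\Sym^2H^2(M;\QQ)$ be the dual of Beauville's form. Writing it in an orthogonal basis, we get from~\eqref{fujiki}
\begin{equation}\label{qdual}
\int q^\vee\alpha\beta=25(\alpha,\beta),\qquad \int(q^\vee)^2=25\cdot23.
\end{equation}
The form $\int c_2(M)\alpha\beta$ is a multiple of $(\alpha,\beta)$ by~\cite{fuj} (see also~\cite[1.11]{huy}), so $c_2(M)=\lambda q^\vee$. Here $\lambda\ge0$, because $\int c_2(M)\kappa^2\ge0$ for a K\"ahler class $\kappa$~\cite{yau}. Riemann--Roch reads $3=\chi(\cO_M)=(3c_2^2-c_4)/720$. Hence $c_2^2=828$, $\lambda=6/5$, and
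\begin{equation}\label{ctwo}
\int c_2(M)\alpha\beta=30(\alpha,\beta).
\end{equation}

Finally, the Stiefel--Whitney classes $w_1,w_2,w_3$ of $M$ vanish, so its fourth Wu class is $w_4=c_2(M)\bmod2$. Wu's formula~\cite[\S11]{ms} gives
\begin{equation}\label{wu}
\int\xi^2\equiv\int c_2(M)\,\xi\pmod2\qquad\text{for all }\xi\in H^4(M;\ZZ).
\end{equation}

\section{The deformation}

\begin{prp}\label{defo}
A numerical $(K3)^{[2]}$ has a deformation $X$ with an ample divisor $H$, of class $h$ with $(h,h)=2$, such that:
\begin{itemize}
\item[(1)] $\Pic X=\ZZ H$, $H^4=12$ and $h^0(\cO_X(H))=6$.
\item[(2)] Every curve in $X$ has even degree.
\item[(3)] For every effective $2$-cycle $Z$ there are integers $m\ge0$ and $n$ with
\[
\int_Z\alpha\beta=m(\alpha,\beta)+n(h,\alpha)(h,\beta),\qquad\alpha,\beta\in H^2(X).
\]
The degree of $Z$ is $2m+4n$. If $Z'$ has invariants $m',n'$, then
\begin{equation}\label{product}
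Z\cdot Z'=n(m'+2n')+\tfrac1{25}(m-n)(23m'+2n').
\end{equation}
\item[(4)] If $D_1,D_2\in|H|$ are distinct, the scheme $D_1\cap D_2$ is an integral surface.
\end{itemize}
\end{prp}

\begin{proof}
Let $e,e'$ and $g,g'$ be standard bases of two of the summands $U$ of $\Lambda$, and put $h=e+e'$. The periods orthogonal to $h$ form a non-empty open subset, in the classical topology, of an irreducible quadric in $\PP(h^\perp\otimes\CC)$. Choose such a period $\sigma$ outside the countably many other quadrics defined over $\QQ$. Then:
\begin{itemize}
\item[$(*)$] A rational quadratic form on $h^\perp$ vanishing at $\sigma$ is a multiple of Beauville's form. A rational linear form on $h^\perp$ vanishing at $\sigma$ is zero.
\end{itemize}
The second assertion is the first one applied to a square. Let $X$ be a deformation with period $\sigma$.

(1): By $(*)$, the rational $(1,1)$-classes are the multiples of $h$, and $h$ is primitive. Since $X$ is projective, $h$ or $-h$ is ample. Changing the signs of $e,e'$ if necessary, we have $h=c_1(H)$ with $H$ ample. Now $H^4=12$ by~\eqref{fujiki}. Kodaira vanishing and~\eqref{ctwo} give $h^0(\cO_X(H))=\frac{12}{24}+\frac{60}{24}+3=6$.

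(2): For a curve $C$, the form $\alpha\mapsto\int_C\alpha$ vanishes at $\sigma$. By $(*)$ it equals $r(h,\cdot)$ for some $r\in\QQ$. Then $r=\int_Ce$ is an integer, and $\deg C=2r$.

(3): For reasons of type, $\int_Z\sigma^2=\int_Zh\sigma=0$. So $(*)$ gives the required expression with $m,n\in\QQ$. They are integers because $m=\int_Zgg'$ and $n=\int_Ze^2$, and $m\ge0$ because $\int_Z\sigma\ov\sigma\ge0$. Comparing with~\eqref{fujiki} and~\eqref{qdual}, we find that the rational class of $Z$ is
\begin{equation}\label{class}
\frac n2\,h^2+\frac{m-n}{25}\,q^\vee .
\end{equation}
Integrating this class over $Z'$ gives~\eqref{product}.

(4): The members of $|H|$ are prime divisors by Item~(1). Thus $D_1\cap D_2$ is a complete intersection surface, and it has no embedded components. If it is not integral, its cycle is a sum $Z+Z'$ of non-zero effective cycles. By~\eqref{fujiki} we have $m+m'=n+n'=2$, so $0\le m,m'\le2$. Positivity of the degrees then forces $n,n'\ge0$, and hence $|m-n|\le2$. By~\eqref{product},
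\[
Z^2=3n^2+2n(m-n)+\tfrac{23}{25}(m-n)^2 .
\]
This is an integer, so $m=n$. From $0<\deg Z=6n<12$ we get $n=1$, that is, $Z$ has class $h^2/2$. But then $Z^2=3$ and $c_2(X)\cdot Z=30$, contrary to~\eqref{wu}.
\end{proof}

\section{The linear system $|H|$}

From now on $X$ and $H$ are as in Proposition~\ref{defo}. Let $V=H^0(\cO_X(H))$, let $B$ be the base locus of $|H|$, let
\[
f\colon X\sm B\longrightarrow\PP(V^\vee)=\PP^5
\]
be the associated morphism, and let $Y$ be the closure of its image. If $B=\emptyset$ then $f$ is finite, since $H$ is ample. The goal of this section is the following result.

\begin{prp}\label{cases}
We have $\dim Y=4$, and one of the following holds:
\begin{itemize}
\item[(1)] $Y$ is a quartic, $\deg f=3$ and $B=\emptyset$.
\item[(2)] $Y$ is a cubic containing no plane, $\deg f=4$ and $B=\emptyset$.
\item[(3)] $X$ satisfies Item~(1) or Item~(2) of Theorem~\ref{main}.
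\end{itemize}
\end{prp}

For a linear subspace $L\subset\PP^5$, let $X_L\subset X$ be the zero scheme of the elements of $V$ vanishing on $L$. As a set, $X_L=B\cup f^{-1}(L)$.

\begin{lmm}\label{key}
Let $L$ be a $3$-space and $P$ a plane in $\PP^5$.
\begin{itemize}
\item[(1)] $X_L$ is an integral surface, and no non-zero linear or quadratic form on $L$ vanishes on $X_L$.
\item[(2)] $X_P$ has pure dimension $1$ and degree $12$. In particular, $B$ and the fibers of $f$ have dimension at most $1$.
\item[(3)] No quadric contains $Y$. A cubic hypersurface containing $Y$ contains no plane.
\end{itemize}
\end{lmm}

\begin{proof}
Integrality is Item~(4) of Proposition~\ref{defo}. Let $s_1,s_2\in V$ define $L$. Since $H^1(\cO_X(-H))=H^1(\cO_X)=0$, the Koszul complex of $s_1,s_2$ gives
\begin{equation}\label{koszul}
H^0(\cI_{X_L}(H))=\CC s_1+\CC s_2,\qquad H^0(\cI_{X_L}(2H))=s_1V+s_2V.
\end{equation}
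The first equality is the assertion on linear forms. It implies Item~(2), as one sees by choosing $L\supset P$.

Suppose that a quadric $Q$ contains $Y$. Like every quadric in $\PP^5$, it contains a plane. Choose a $3$-space $L\not\subset Q$ through that plane. The equation of $Q$ restricts on $L$ to a product of two non-zero linear forms. Since $X_L$ is integral, one of them vanishes on $X_L$, a contradiction.

Thus $\Sym^2V\to H^0(\cO_X(2H))$ is injective. By~\eqref{koszul}, an element of $\Sym^2V$ vanishing on $X_L$ is therefore equal to $s_1v_1+s_2v_2$ in $\Sym^2V$, for some $v_1,v_2\in V$. So it is zero on $L$. This completes Item~(1).

Lastly, suppose that a cubic contains both $Y$ and a plane. On a suitable $3$-space $L$ through the plane, its equation is the product of a non-zero linear form and a non-zero quadratic form. One of the two vanishes on $X_L$, contrary to Item~(1).
\end{proof}

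We will twice use the following standard fact~\cite[Thm.~14.9]{mat}. If $(R,\mathfrak m)$ is a regular local ring and two members of a system of parameters lie in $\mathfrak m^2$, then the quotient of $R$ by that system has length at least $4$.

\medskip\noindent
{\bf The dimension of $Y$.}
Item~(2) of Lemma~\ref{key} gives $\dim Y\ge3$. Suppose that $\dim Y=3$, so that every non-empty fiber of $f$ is a curve. Choose a smooth point $y$ of $Y$ in the image of $f$, and let $L$ be the projective tangent space to $Y$ at $y$. Let $C$ be the closure of a component of $f^{-1}(y)$. The two equations of $L$ vanish to order at least $2$ at $y$ on $Y$, hence to order at least $2$ along $C$ on $X$.

Let $P$ be any plane with $y\in P\subset L$. By the fact just recalled, $C$ has multiplicity at least $4$ in $X_P$. It therefore contributes at least $8$ to $\deg X_P=12$. The fiber over any other point of $P\cap f(X\sm B)$ contributes at least $2$. So there are at most two such points.

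Now project the irreducible constructible set $f(X_L\sm B)\sm\{y\}\subset L$ from $y$ to $\PP^2$. We have just shown that the image meets every line in at most two points. Its closure is thus empty, a point, a line or a conic. Consequently $f(X_L\sm B)$ lies on a quadric cone in $L$, which contradicts Item~(1) of Lemma~\ref{key}. Hence $\dim Y=4$.

\medskip\noindent
{\bf The base locus.}
Put $d=\deg Y$. By Item~(3) of Lemma~\ref{key} we have $d\ge3$.

\begin{lmm}\label{base}
We have $d\cdot\deg f\le12$, with equality if and only if $B=\emptyset$. If $B\ne\emptyset$ and $Y$ contains no plane, then $d\cdot\deg f\le8$.
\end{lmm}

\begin{proof}
Let $s_1,\dots,s_4\in V$ be general, let $P$ be the plane defined by $s_1,s_2,s_3$, and let $D$ be the divisor of $s_4$. Write the cycle of $X_P$ as $\Gamma+\Sigma$, where $\Sigma$ consists of the components contained in $B$. Outside $B$, the intersection $D\cap X_P$ consists of $d\cdot\deg f$ reduced points. Thus $D$ meets $\Gamma$ properly, and
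\begin{equation}\label{count}
12-d\cdot\deg f=\deg\Sigma+\sum_{b\in B}(D\cdot\Gamma)_b .
\end{equation}
Since $B\subset D\cap X_P$, the right-hand side is positive exactly when $B\ne\emptyset$.

Suppose that $Y$ contains no plane, and let $b\in B$. Trivialize $\cO_X(H)$ near $b$ and consider the linear map
\[
T_bX\to V^\vee,\qquad v\mapsto\bigl(s\mapsto d_bs(v)\bigr).
\]
If the image of $v$ is non-zero, it represents the limit of $f$ along an arc through $b$ with tangent vector $v$. So $Y$ contains the projectivized image of this map, and the map has rank at most $2$.

It follows that $X_P$ is singular at every point of $B$. If $B$ contains a curve, that curve has multiplicity at least $2$ in $\Sigma$, and $\deg\Sigma\ge4$. If $B$ is finite, then $\Sigma=0$ and $(D\cdot\Gamma)_b$ is the length of $\cO_{X,b}/(s_1,\dots,s_4)$. This length is at least $4$, because two independent linear combinations of $s_1,\dots,s_4$ are singular at $b$.
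\end{proof}

\noindent
{\bf The case $\deg f\ge3$.}
Lemma~\ref{base} leaves $d=4$ and $d=3$. If $d=4$, then $\deg f=3$ and $B=\emptyset$. If $d=3$, then $Y$ contains no plane by Lemma~\ref{key}, and $d\cdot\deg f\ge9$. Hence $B=\emptyset$ and $\deg f=4$. These are Items~(1) and~(2) of Proposition~\ref{cases}.

\medskip\noindent
{\bf The case $\deg f\le2$.}
If $\deg f=2$, the covering involution is a birational self-map $\phi$ of $X$, and $\phi^*\sigma=\pm\sigma$. So for either degree $\sigma^2$ is the pull-back of a non-zero rational $4$-form on $Y$. This form is regular on a desingularization of $Y$, since a pole would persist on a smooth model of $X$. By adjunction, such a form is a section of $\mathfrak c\cdot\omega_Y$, where $\omega_Y=\cO_Y(d-6)$ and $\mathfrak c\subset\cO_Y$ is the conductor of the normalization. Therefore $d\ge6$, and if $d=6$ then $Y$ is normal.

If $\deg f=1$, this and Lemma~\ref{base} give Item~(2) of Theorem~\ref{main}.

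Suppose that $\deg f=2$. Then $d=6$, $B=\emptyset$, and $f$ is a finite map onto the normal sextic $Y$. Thus $X$ is the normalization of $Y$ in $\CC(X)$, the involution $\phi$ is regular, and $Y=X/\la\phi\ra$. The invariant part of $H^2(\cO_X)$ is $H^2(\cO_Y)=0$, so $\phi$ is anti-symplectic. At a fixed point both eigenspaces of $d\phi$ are isotropic. Hence the components of the fixed locus $F$ are disjoint smooth Lagrangian surfaces, and $N_{F/X}\cong\Omega^1_F$.

An invariant class in $H^2(X;\QQ)$ is orthogonal to $\sigma$, so it is a multiple of $h$. The trace of $\phi^*$ is therefore $-21$ on $H^2$ and on $H^6$, and $(21^2+23)/2=232$ on $H^4=\Sym^2H^2$. The Lefschetz formula gives
\[
c_2(F)=\chi_{\rm top}(F)=2-42+232=192 .
\]
In particular $F\ne\emptyset$. In the notation of Proposition~\ref{defo}, a Lagrangian surface has $m=0$ and $n>0$. By~\eqref{product}, two such surfaces have intersection number $48nn'/25>0$. So $F$ is irreducible. Moreover $48n^2/25=F^2=c_2(N_{F/X})=192$, whence $n=10$ and $\deg F=40$.

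Near a point of $F$, the involution is $(z,w)\mapsto(z,-w)$ on $\CC^2\times\CC^2$. Hence $f$ embeds $F$ in $Y$ with conormal sheaf $\Sym^2N^\vee_{F/X}\cong\Sym^2T_F$. This sheaf is a quotient of $N^\vee_{F/\PP^5}$, and both are locally free of rank $3$, so they are isomorphic. Taking determinants gives $3K_F\sim K_F+6H|_F$. Thus $2K_F\sim6H|_F$ and $c_1(F)^2=9\cdot40=360$, and Item~(1) of Theorem~\ref{main} holds.

This completes the proof of Proposition~\ref{cases}.

\section{Proof of Theorem~\ref{main}}

It remains to exclude the first two items of Proposition~\ref{cases}.

\subsection{Item (1) of Proposition~\ref{cases} is impossible}

Suppose that $f\colon X\to Y$ is finite of degree $3$ onto a quartic. Let $Y^0\subset Y$ be a dense open set over which $f$ is \'etale, and let $y\in Y^0$. The lines of $Y$ through $y$ are defined by four homogeneous equations in $\PP^4$, so there is such a line $\ell$. The closure of $f^{-1}(\ell\cap Y^0)$ is a curve mapping onto $\ell$ with degree $3$. It has degree $3$ in $X$, contrary to Item~(2) of Proposition~\ref{defo}.

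\subsection{Item (2) of Proposition~\ref{cases} is impossible}

Suppose that $f\colon X\to Y$ is finite of degree $4$ onto a cubic containing no plane. Let $Y^{sm}$ be the smooth locus of $Y$.

\begin{lmm}\label{torsion}
The cubic $Y$ is normal, and $\Pic Y^{sm}$ has no element of order $2$.
\end{lmm}

\begin{proof}
By B\'ezout's theorem, $Y$ contains the line joining any two of its singular points. If $\sing Y$ contained a surface, $Y$ would contain all chords of that surface, and hence its tangent plane at a smooth point. So $\dim\sing Y\le1$. It follows that $Y$ is normal, and that a general $3$-space cuts $Y$ in a smooth cubic surface $T\subset Y^{sm}$.

An element of order $2$ in $\Pic Y^{sm}$ would define an irreducible \'etale double cover of $Y^{sm}$. By Bertini's theorem~\cite[Thm.~3.3.1]{laz}, its restriction to a general $T$ would be irreducible. This is impossible, since $T$ is simply connected.
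\end{proof}

Put $\cA=f_*\cO_X$ and $\omega=\omega_Y=\cO_Y(-3)$. Duality for a finite map~\cite[III, Ex.~7.2]{har} gives an isomorphism of $\cA$-modules $f_*\omega_X\cong\cHom(\cA,\omega)$. Since $\omega_X$ is trivial, there is a map $\tau\colon\cA\to\omega$ such that the symmetric pairing
\[
\la a,b\ra:=\tau(ab)
\]
identifies $\cA$ with $\cHom(\cA,\omega)$.

As $Y$ is normal, we also have the usual trace $\Tr\colon\cA\to\cO_Y$. It equals $\la\rho,\cdot\ra$ for a section $\rho$ of $\cA\otimes\omega^{-1}$, which we view as a map $\omega\to\cA$. Now $\la1,1\ra\in H^0(\omega)=0$ and $\la\rho,1\ra=\Tr(1)=4$. Therefore the pull-back of $\la\,,\ra$ by
\[
(1,\rho)\colon\ \cN:=\cO_Y\oplus\omega\longrightarrow\cA
\]
has matrix $\left(\begin{smallmatrix}0&4\\4&*\end{smallmatrix}\right)$, and is a perfect pairing. We obtain an orthogonal decomposition
\begin{equation}\label{split}
\cA=\cN\oplus\cE,\qquad\cE\cong\cHom(\cE,\omega).
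\end{equation}
The sheaf $\cE$ is reflexive of rank $2$. It is locally free on $Y^{sm}$, where $f$ is flat.

Since $Y$ is a hypersurface in $\PP^5$, we have $H^2(\cN)=0$. So $H^2(\cE)=H^2(\cO_X)$ is a line, spanned by the class $u$ of $\ov\sigma$. Our pairing induces a bilinear map $H^2(\cE)\times H^2(\cE)\to H^4(\omega)$, and we claim that
\begin{equation}\label{nonzero}
\la u,u\ra\ne0 .
\end{equation}
Indeed, $\la u,u\ra$ is the image under $H^4(\tau)$ of the generator $u^2$ of $H^4(\cA)=H^4(\cO_X)$. The map $H^4(\tau)$ is onto $H^4(\omega)\cong\CC$, because $\tau\circ\rho=4\cdot\mathrm{id}_\omega$. This proves the claim.

By~\eqref{split}, the square of $\det\cE\otimes\omega^{-1}$ is trivial on $Y^{sm}$. Lemma~\ref{torsion} then gives $\det\cE\cong\omega$ on $Y^{sm}$. Thus exterior product is a second perfect $\omega$-valued pairing on $\cE|_{Y^{sm}}$, and this one is alternating. Define an automorphism $J$ of $\cE|_{Y^{sm}}$ by $\la Ja,b\ra=a\wedge b$. It satisfies
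\begin{equation}\label{skew}
\la Ja,b\ra=-\la a,Jb\ra .
\end{equation}
Because $Y$ is normal and $\cE$ is reflexive, $J$ and $J^{-1}$ extend to $Y$, and~\eqref{skew} holds on all of $Y$. Hence $J$ acts on the line $H^2(\cE)$ by a scalar $\mu\ne0$. Applying~\eqref{skew} to cohomology, we get
\[
\mu\la u,u\ra=-\mu\la u,u\ra ,
\]
which contradicts~\eqref{nonzero}. Theorem~\ref{main} is proved.\qed

\subsubsection*{Comments}

Lemma~\ref{torsion} is essential to the last argument. O'Grady~\cite{og} observes that if $S$ is a $K3$ double cover of $\PP^2$, then $S^{[2]}$ maps with degree $4$ onto the cubic $\Sym^2\PP^2\subset\PP^5$, by a big and nef divisor of square $2$. That cubic is singular along a Veronese surface, and $\PP^2\times\PP^2$ minus the diagonal is a connected \'etale double cover of its smooth locus.

\end{document}
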